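\documentclass[10pt,a4paper]{article}
\usepackage[fleqn]{amsmath}
\usepackage{amsfonts,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\fa}{\mathfrak a}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cV}{\mathcal V}
\newcommand{\cC}{\mathcal C}
\newcommand{\cG}{\mathcal G}
\newcommand{\BB}{\mathbb B}
\newcommand{\eps}{\epsilon}
\newcommand{\Real}{\operatorname{Re}}
\newcommand{\Imag}{\operatorname{Im}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\begin{center}
\textbf{\Large All correlation functions of the critical half-infinite XXZ chain with an arbitrary boundary field, at every temperature}
\end{center}
\begin{center}
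Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We compute the complete reduced density matrix of the first $m$ sites of the half-infinite XXZ spin-1/2 chain, for $-1<\Delta<1$, for an arbitrary boundary magnetic field and at any positive temperature. Every matrix element is an $m$-fold contour integral, in which the temperature enters only through the auxiliary function of the periodic chain and one linear integral equation. We also prove that these integrals converge at zero temperature, to integrals of elementary functions. The multiple integrals previously available for non-longitudinal fields were limited to zero temperature, to a subclass of local operators and to boundary fields related by a constraint, and they relied on a conjecture about the ground state. None of these restrictions is needed here. The main algebraic step is an explicit decomposition of the dominant state of the quantum transfer matrix into gauged Bethe states with different numbers of roots.
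\end{abstract}

\tableofcontents

\section{Introduction}

The open XXZ chain is integrable for all values of its boundary fields \cite{Skl88}, but its correlation functions are known in far fewer cases. For a longitudinal field, the ground state density matrix of the half-infinite chain was written as a multiple integral in \cite{JKKKM,KKMNST}. Triangular boundary terms were treated in \cite{BK} for $\Delta>1$. For non-longitudinal fields, Niccoli and Terras obtained multiple integrals by separation of variables \cite{NT22,NT23}. The result of \cite{NT23} has three limitations, which are listed there as open problems. The two boundary fields must satisfy Nepomechie's constraint \cite{Nep04}. The local operators must conserve the number of gauged $B$-operators. Finally, the description of the ground state rests on a conjecture \cite{NR}. More recently, the second limitation was removed for one special value of the field at the first site \cite{NT26}, and the boundary one-point functions of the finite chain were computed for generic fields \cite{BBR}.

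Less is known at positive temperature. For the periodic chain, the quantum transfer matrix \cite{Klu93} gives the density matrix as a multiple integral \cite{GKS,GHS}. For the open chain the same method gives the boundary free energy \cite{GBF,KP,PR} and, for longitudinal fields, expansions of correlation functions over all the eigenstates of the quantum transfer matrix \cite{KT}. To our knowledge, no analogue of the formula of \cite{GKS,GHS} was available for the open chain, even with a free end.

Our purpose is to obtain such a formula for an arbitrary boundary field and for all local operators, in the whole critical regime $-1<\Delta<1$. It is given in Theorem~\ref{th-T}, and its zero-temperature limit in Theorem~\ref{th-0}. Both are proved without any assumption on Bethe roots or on the exchange of limits.

In the quantum transfer matrix approach the two boundaries decouple, so that no constraint between them appears. The boundary field only enters through a product covector, which is paired with a Bethe state of a periodic model. Two difficulties remain. The covector is simple only after a Vertex-IRF transformation, and a generic local operator then couples it to components of the Bethe state which have the wrong number of roots. We compute all these components. The result is a finite-volume counterpart of the tail operator of Lashkevich and Pugai \cite{LP}. One then needs the overlap of the covector with partially on-shell states, and we express it through a single function of two variables.

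The paper is organised as follows. Section~\ref{sec-model} introduces the model and the quantum transfer matrix. Section~\ref{sec-dom} establishes the properties of its dominant state that we need. Section~\ref{sec-act} contains the action of local operators and the decomposition into gauged Bethe states. The matrix elements at finite Trotter number are computed in section~\ref{sec-finite}. The Trotter limit and the zero-temperature limit are taken in section~\ref{sec-inf}.

\section{The open spin-1/2 XXZ chain at finite temperature}\label{sec-model}

\subsection{General framework}

We consider the Hamiltonian
\begin{equation}
H_L=\sum_{j=1}^{L-1}\big[\sigma^x_j\sigma^x_{j+1}+\sigma^y_j\sigma^y_{j+1}+\Delta\,\sigma^z_j\sigma^z_{j+1}\big]+\vec h\cdot\vec\sigma_1+\vec h_+\cdot\vec\sigma_L ,
\end{equation}
with real fields and $\Delta=\cosh\eta$, $\eta=i\gamma$, $0<\gamma<\pi$. We set $\gamma_*=\min(\gamma,\pi-\gamma)$, and denote by $H$ the formal Hamiltonian of the half-infinite chain.

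We use two standard facts about equilibrium states at inverse temperature $\beta>0$. The half-infinite chain has exactly one KMS state $\omega_\beta$ (\cite{Ara}, \cite[Theorem 6.2.47]{BR}). A state $\omega$ is a KMS state if and only if, for every local operator $X$,
\begin{equation}\label{EEB}
\beta\,\omega(X^*[H,X])\ \ge\ \omega(X^*X)\log\frac{\omega(X^*X)}{\omega(XX^*)}
\end{equation}
\cite[Theorem 5.3.15]{BR}. This inequality is preserved under limits. Hence the Gibbs states of $H_L$ converge to $\omega_\beta$ for any $\vec h_+$, and $\omega_\beta$ is continuous in $\vec h$. We want to compute the density matrix $D$ of its restriction to the first $m$ sites.

After a rotation around the $z$ axis, $h^y=0$ and $h^x\ge0$. Every field with $h^x>0$ can be written as
\begin{equation}\label{field}
h^x=\frac{\sin\gamma}{\sinh\varphi_1\sinh\varphi_2},\qquad h^z=-\sinh\eta\,\coth\varphi_1\coth\varphi_2,
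\end{equation}
with $\varphi_1\in i(0,\pi)$ and $\varphi_2\in\mathbb R-i\pi/2$. We set
\begin{equation}
g(\lambda)=\sinh(\lambda+\varphi_1)\sinh(\lambda+\varphi_2),\qquad \theta_0=\varphi_1+\varphi_2 .
\end{equation}
We assume $h^xh^z\neq0$, so that $\Real\theta_0\ne0$ and $g(\lambda)$, $g(-\lambda)$ have no common zero. The other fields are limiting cases, treated in Remark~\ref{rem-lim}.

The $R$-matrix and the boundary matrix are
\begin{align}
&R(\lambda)=\begin{pmatrix}\sinh(\lambda+\eta)&0&0&0\\0&\sinh\lambda&\sinh\eta&0\\0&\sinh\eta&\sinh\lambda&0\\0&0&0&\sinh(\lambda+\eta)\end{pmatrix},\\
&K(\lambda)=\cosh\lambda+\frac{h^z\sinh\lambda}{\sinh\eta}\,\sigma^z+\frac{h^x\sinh2\lambda}{2\sinh\eta}\,\sigma^x .
\end{align}
They satisfy the Yang--Baxter and reflection equations \cite{Skl88}.

\subsection{The quantum transfer matrix}

Let $n>2\beta$ be an even integer, the Trotter number, and let $\tau=\beta\sin\gamma/n$ and $u=-i\tau$. Consider
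\begin{equation}
\mathcal T=\tr_0\big[R_{0L}(u-\xi_L)\cdots R_{01}(u-\xi_1)\,K_0(u)\,R_{01}(u+\xi_1)\cdots R_{0L}(u+\xi_L)\big]
\end{equation}
at the point $(\xi_1,\xi_2,\dots)=(u,-u,u,\dots)$. Since $R(0)=\sinh\eta\,P$, where $P$ is the permutation, $\mathcal T$ is proportional to $U_0U_1$, with
\[
U_0=K_1(u)\,r_{23}\,r_{45}\cdots,\qquad U_1=r_{12}\,r_{34}\cdots,\qquad r=PR(2u)/\sinh\eta .
\]
For large $n$ the factors are positive definite. Each of them is $1-\frac\beta n(\text{the corresponding term of }H+\text{constant})+O(n^{-2})$.

\begin{lemma}\label{lem-trotter}
For every local operator $O$, the ratio $\tr(\mathcal T^nO)/\tr\mathcal T^n$ tends to $\omega_\beta(O)$ when $n$ and $L$ tend to infinity, in any order.
\end{lemma}

\begin{proof}
Let $W=U_0^{1/2}U_1U_0^{1/2}>0$, and let $\omega$ be the state with density proportional to $W^n$. The ratio is $\omega(U_0^{-1/2}OU_0^{1/2})=\omega(O)+O(1/n)$. The function $s\mapsto\omega(X^*W^sXW^{-s})$ is log-convex and equals $\omega(XX^*)$ at $s=n$. Therefore
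\[
\omega(X^*WXW^{-1})\le\omega(X^*X)^{1-1/n}\,\omega(XX^*)^{1/n}.
\]
For local $X$ we have $WXW^{-1}=X-\frac\beta n[H,X]+O(n^{-2})$, uniformly in large $L$. Hence every limit point of $\omega$ satisfies \eqref{EEB}.
\end{proof}

Following \cite{GBF}, we now exchange the roles of space and imaginary time. On $\cV=(\mathbb C^2)^{\otimes2n}$, define the monodromy matrix with auxiliary space $0$,
\begin{equation}
T(\xi)=R_{0,2n}(\xi-\zeta_{2n})\cdots R_{0,1}(\xi-\zeta_1)=\begin{pmatrix}A(\xi)&B(\xi)\\C(\xi)&D(\xi)\end{pmatrix},
\end{equation}
where $\zeta_{2j-1}=-u$ and $\zeta_{2j}=u+\eta$. Let $t(\xi)=A(\xi)+D(\xi)$. The eigenvalues of $A$ and $D$ on the state $\ket0$ with all spins up are
\begin{equation}
a(\xi)=[\sinh(\xi+u+\eta)\sinh(\xi-u)]^n,\qquad d(\xi)=a(-\xi).
\end{equation}
The crossing relation $\sigma^y_0R^{t_0}(\lambda)\sigma^y_0=-R(-\lambda-\eta)$ gives
\begin{equation}\label{Tn}
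\mathcal T^n\propto\bra K\,T_1(\xi_1)\cdots T_L(\xi_L)\,\ket F .
\end{equation}
Here the auxiliary space of $T_j$ is site $j$ of the chain, $\ket F$ is the product of singlets on the pairs $(2j-1,2j)$, and
\begin{equation}\label{bstate}
\bra K\,w_1\otimes\cdots\otimes w_{2n}\rangle=\prod_{j=1}^n\det\big(K(u)w_{2j-1},\,w_{2j}\big).
\end{equation}
The reflection equation implies
\begin{equation}\label{KT}
\bra K\,T(\xi)\,K(\xi)=K(\xi)\,\bra K\,T(-\xi),
\end{equation}
where $K(\xi)$ acts on the auxiliary space.

Let $\cV_0\subset\cV$ be the subspace of zero magnetisation. For $\xi=\pm u$, every $R$-matrix in $T(\xi)$ has weights $i(\mathsf a,-\mathsf b,\mathsf c)$ with $\mathsf a,\mathsf b,\mathsf c\ge0$. On $\cV_0$ the sign of $\mathsf b$ is removed by conjugation with $\prod_j\sigma^z_{2j}$. After this conjugation $t(u)t(-u)$ consists of two staggered layers of two-site gates with six positive weights, so it is a primitive non-negative matrix on $\cV_0$. The vector $\ket F$ becomes non-negative. So does the restriction of $\bra K$ to $\cV_0$ for large $n$, since it involves $K_{12}$ and $K_{21}$ only through $K_{12}K_{21}\ge0$.

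Let $\Psi\in\cV_0$ be the Perron--Frobenius vector, which we call the dominant state, and let $\Lambda(\xi)$ be its eigenvalue for $t(\xi)$. Then $\bra K\Psi\rangle\neq0$. Define
\begin{equation}\label{Dn}
D^{(n)}(\xi_1,\dots,\xi_m)=\frac{\bra K\,T_1(\xi_1)\cdots T_m(\xi_m)\,\ket\Psi}{\bra K\Psi\rangle\,\Lambda(\xi_1)\cdots\Lambda(\xi_m)} .
\end{equation}
Letting $L\to\infty$ in \eqref{Tn} and using Lemma~\ref{lem-trotter}, we obtain
\begin{equation}\label{Dlim}
D=\lim_{n\to\infty}D^{(n)}(u,-u,u,\dots).
\end{equation}

\section{The dominant state}\label{sec-dom}

The Bethe roots of the quantum transfer matrix were studied rigorously at high temperature in \cite{GGKS} and at low temperature in \cite{FGK}. We need estimates which are uniform in the temperature. They follow from a partial fraction expansion of the kind used in \cite{PS} to construct the second solution of Baxter's equation.

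\subsection{Bethe roots}

For $0<c<\pi$, let $p_c$ be the odd function such that $e^{ip_c(\lambda)}=\sinh(ic-\lambda)/\sinh(ic+\lambda)$, and let $p=p_\gamma$. Then $p_c(+\infty)=\pi-2c$ and
\begin{equation}\label{FT}
p_c'(\lambda)=\frac{\sin2c}{\sinh^2\lambda+\sin^2c},\qquad \int_{\mathbb R} p_c'(\lambda)e^{ik\lambda}d\lambda=2\pi\,\frac{\sinh(\frac\pi2-c)k}{\sinh\frac\pi2k}.
\end{equation}
From now on $n=\infty$ is allowed. Define
\begin{equation}\label{z}
z(\lambda)=z_s(\lambda)+\sum_{j=1}^{n/2}\big[p(\lambda-\mu_j)+p(\lambda+\mu_j)-2p(\lambda)\big],\qquad \fa=e^{-iz},
\end{equation}
where
\[
z_s=n\,[\pi\operatorname{sgn}\lambda-p_\tau-p_{\gamma-\tau}+p]\quad(n<\infty),\qquad z_s=\frac{2\beta\sin^3\gamma\,\coth\lambda}{\sinh^2\lambda+\sin^2\gamma}\quad(n=\infty).
\]
The Bethe equations that we consider are
\begin{equation}\label{BE}
z(\mu_j)=(2j-1)\pi,\qquad \mu_1>\mu_2>\dots>0,\qquad \textstyle\sum_j\mu_j^2<\infty .
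\end{equation}
We write $\cR=\{\pm\mu_j\}$. For finite $n$, with $Q(\lambda)=\prod_{\nu\in\cR}\sinh(\lambda-\nu)$, we have $\fa=d\,Q(\lambda+\eta)/(a\,Q(\lambda-\eta))$. For $n=\infty$, $\fa$ is the usual auxiliary function at zero bulk field \cite{Klu93,GKS}. We also need the function
\[
z_0=2n\arctan\frac{\sin(\pi\tau/\gamma)}{\sinh(\pi\lambda/\gamma)}\quad(n<\infty),\qquad z_0=\frac{2\pi\beta\sin\gamma}{\gamma\,\sinh(\pi\lambda/\gamma)}\quad(n=\infty).
\]

\begin{proposition}\label{prop-roots}
The equations \eqref{BE} have exactly one solution. It is continuous in $(\beta,\gamma)$, and as $n\to\infty$ it converges, together with $\fa$, to the solution for $n=\infty$. There are constants $\delta<\gamma_*/4$, $C$ and $\varkappa<1$, depending only on $\gamma$, with the following properties.
\begin{enumerate}
\item[(i)] In the strip $|\Imag\lambda|\le\delta$, the zeros of $1+\fa$ are simple and form the set $\cR$. At any fixed distance from $\cR$ in this strip, $1/(1+\fa)$ is bounded uniformly in $n$ and $\beta$.
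\item[(ii)] There are weights $\alpha_\nu=\alpha_{-\nu}>0$, of total mass at most $C$ in any unit interval, such that $V(\nu)=-\alpha_\nu z'(\nu)\ge1$ and
\begin{equation}\label{contr}
\sum_{\nu'\in\cR}\alpha_{\nu'}\,|p'(\nu-\nu')|\le\varkappa\,V(\nu),\qquad\nu\in\cR .
\end{equation}
\item[(iii)] The function $z-z_0$ extends holomorphically to the strip, where it is bounded by $C$. If $\beta$ stays away from $0$, so does $z_0(\mu_1)$.
\end{enumerate}
\end{proposition}

\begin{proof}
We first prove (i)--(iii) for an arbitrary solution, with constants locally uniform in $\gamma$.

\emph{Step 1: partial fractions.} For finite $n$, let $U(\lambda)=d(\lambda)/(Q(\lambda)Q(\lambda-\eta))$. For $n=\infty$, use the same formula with $Q$ and $d$ replaced by
\[
\mathsf Q(\lambda)=\prod_j\Big(1-\frac{\sinh^2\mu_j}{\sinh^2\lambda}\Big),\qquad \exp\big\{\beta\sinh\eta\,[\coth(\lambda-\eta)-\coth\lambda]\big\}.
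\]
In both cases $\fa(\lambda)=U(\lambda)/U(-\lambda)$, $U(\eta-\lambda)=U(\lambda)$ and $U(\pm\infty)=1$. Moreover $U(-\lambda)=\overline{U(\lambda)}$ on $\mathbb R$, and $U\ge0$ on $\mathbb R+\eta/2$.

For $\lambda>0$, the product $UQ$ is a positive multiple of $e^{-iz/2}$, and $Q'(\mu_j)$ has the sign $(-1)^{j-1}$. By \eqref{BE}, the residue of $U$ at $\nu\in\cR$ is therefore $-i\alpha_\nu$ with $\alpha_\nu=\alpha_{-\nu}>0$. Hence
\begin{equation}\label{U}
U(\lambda)=1-i\sum_{\nu\in\cR}\alpha_\nu\big[\coth(\lambda-\nu)+\coth(\eta-\lambda+\nu)\big].
\end{equation}
For $n=\infty$ this needs a justification near $\lambda=0$. There \eqref{BE} gives $\beta\sin\gamma/\mu_j=(j-\frac12)\pi+O(1/j)$. Thus $\mathsf Q(\lambda)/\cos(\beta\sin\gamma/\lambda)$ is bounded above and below on the circles $|\lambda|=\beta\sin\gamma/(\pi j)$. So $U$ is bounded on these circles, and \eqref{U} holds, with $\alpha_\nu$ of order $\nu^2$.

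\emph{Step 2: proof of (i) and (ii).} Evaluating \eqref{U} on $\mathbb R+\eta/2$ gives
\begin{equation}\label{mass}
\sum_\nu\alpha_\nu\,p'_{\gamma/2}(x-\nu)\le1,\qquad x\in\mathbb R,
\end{equation}
which bounds the local mass of $\alpha$. It also follows from \eqref{U} that
\[
V(\lambda):=U(\lambda)+U(-\lambda)=2-\sum_\nu\alpha_\nu\,p'(\lambda-\nu).
\]
Let $S(x)=\sum_\nu\alpha_\nu|p'(x-\nu)|$. If $\gamma\le\pi/2$, then \eqref{FT} shows that $p'$ is the convolution of $p'_{\gamma/2}$ with a non-negative function of mass $\frac{\pi-2\gamma}{\pi-\gamma}<1$. So $S\le\frac{\pi-2\gamma}{\pi-\gamma}$ and $V=2-S$. If $\gamma>\pi/2$, then $V=2+S$, and $S$ is bounded by \eqref{mass}. In both cases $V\ge1$ and $S\le\varkappa V$ on $\mathbb R$.

By \eqref{mass}, $V'$ is uniformly bounded for $|\Imag\lambda|\le\gamma_*/2$. Hence $|V|\ge1/2$ in a fixed strip. Now (i) and the formula $V(\nu)=-\alpha_\nu z'(\nu)$ follow from \eqref{U} and $1/(1+\fa)=U(-\lambda)/V(\lambda)$.

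\emph{Step 3: proof of (iii).} Let $N$ be the odd function equal to $\#\{j:\mu_j>\lambda\}$ for $\lambda>0$. By (i), $z$ is an odd multiple of $\pi$ only on $\cR$, so $\sigma=z-2\pi N$ satisfies $|\sigma|\le\pi$. Equation \eqref{z} reads $z=z_s-p'*N$, and \eqref{FT} gives $z_0+p'*z_0/2\pi=z_s$. For $n=\infty$ these convolutions are principal values. Hence
\begin{equation}\label{dressed}
z-z_0=\kappa*\sigma,\qquad \hat\kappa(k)=\frac{\sinh(\frac\pi2-\gamma)k}{2\sinh\frac{(\pi-\gamma)k}2\,\cosh\frac{\gamma k}2}.
\end{equation}
The kernel $\kappa$ is holomorphic and exponentially decreasing for $|\Imag\lambda|<\gamma_*$. This proves the first claim.

Suppose that $z_0(\mu_1)\to0$ along a sequence in which $\beta$ is bounded below. Then $\mu_1\to\infty$, and $z_0(\mu_1+\cdot)\to0$ locally uniformly. Since $(2j-1)\pi\le z_0(\mu_j)+C$, we may assume that $\mu_j-\mu_1\to x_j$ for $j\le\ell$, and that $\mu_j-\mu_1\to-\infty$ for $j>\ell$. By \eqref{dressed}, $z(\mu_1+\lambda)$ tends to $\sum_{j\le\ell}[p(\lambda-x_j)-p(+\infty)]$. Summing \eqref{BE} over $j\le\ell$ gives $\pi\ell^2=-(\pi-2\gamma)\ell^2$. This is impossible.

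\emph{Step 4: existence and uniqueness.} In the variables $y_j=\mathrm d\mu_j/\alpha_{\mu_j}$, the linearisation of \eqref{BE} is
\[
V(\mu_j)\,y_j+\sum_k\big[p'(\mu_j-\mu_k)-p'(\mu_j+\mu_k)\big]\alpha_{\mu_k}y_k .
\]
It is invertible on $\ell^\infty$ by \eqref{contr}. The implicit function theorem therefore applies at every solution. For $n=\infty$ we use it with the coordinates $\beta\sin\gamma\coth\mu_j-(j-\frac12)\pi$ in $\ell^\infty$.

By (iii), $\mu_j=O(1/j)$ locally uniformly in the parameters. Roots can neither collide nor reach $0$, because $z$ takes different values at these points. So the set of solutions is compact over every compact interval of values of $\gamma$, and it is a covering of $(0,\pi)$. At $\gamma=\pi/2$ we have $p=0$ and $z_s$ is strictly decreasing on $\mathbb R_+$, so there is exactly one solution. Finally, the same bounds show that the solutions for finite $n$ have limit points. These solve the equations for $n=\infty$, and are thus unique.
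\end{proof}

\begin{proposition}
For finite $n$, the dominant state is $\Psi\propto\prod_{\nu\in\cR}B(\nu)\ket0$. Its eigenvalue is $\Lambda(\xi)=V(\xi)Q(\xi+\eta)Q(\xi-\eta)$, which does not vanish for $|\Imag\xi|\le\delta$.
\end{proposition}

\begin{proof}
By the algebraic Bethe ansatz, this vector satisfies the eigenvalue equation with $\Lambda Q=aQ(\xi-\eta)+dQ(\xi+\eta)$. By the Gaudin--Korepin formula \cite{Kor}, its pairing with the dual Bethe vector is a non-zero multiple of $\det[-z'(\nu)\delta_{\nu\nu'}+p'(\nu-\nu')]$. This determinant does not vanish, by \eqref{contr}. So the vector is not zero.

Let $\beta\to0$ at fixed $n$. The operator $t(u)t(-u)$ tends to an operator of rank one, whereas $\Lambda(u)\Lambda(-u)$ stays away from $0$. For small $\beta$ it is therefore the Perron--Frobenius eigenvalue. As that eigenvalue is always simple, this remains true for all $\beta<n/2$ by continuity.
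\end{proof}

\subsection{The linear integral equation}

Let $\cC$ be a positively oriented rectangle, symmetric about $0$, which surrounds $[-\mu_1,\mu_1]$ and lies in the strip $|\Imag\lambda|<\delta$. For $\xi$ inside $\cC$, consider the equations
\begin{align}
&G(\lambda,\xi)=\coth(\lambda-\xi)-\coth(\lambda+\xi)-\Phi(\eta+\lambda,\xi)-\Phi(\eta-\lambda,\xi),\label{G}\\
&\Phi(\lambda,\xi)=\oint_\cC\frac{d\omega}{2\pi i}\,\frac{\coth(\lambda-\omega)\,G(\omega,\xi)}{1+\fa(\omega)},\qquad\lambda\text{ outside }\cC .\label{Phi}
\end{align}
Up to a sign, $G$ is the function of \cite{GKS}, antisymmetrised in $\xi$. The function which will enter the correlation functions is
\begin{equation}\label{cG}
\cG(\lambda,\xi)=\Phi(\lambda,\xi)-\Phi(\eta-\lambda,\xi).
\end{equation}

\begin{lemma}\label{lem-lin}
Replace the driving term in \eqref{G} by an even function $E$, holomorphic in the strip. Then any solution satisfies, for $\lambda$ outside $\cC$,
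\begin{equation}\label{est}
\Phi(\lambda)=i\sum_\nu\rho_\nu\coth(\lambda-\nu),\qquad \sum_\nu|\rho_\nu|\le\frac1{1-\varkappa}\sum_\nu\alpha_\nu|E(\nu)| .
\end{equation}
The equations \eqref{G}--\eqref{Phi} have a unique solution, which is holomorphic and odd in $\xi$.
\end{lemma}

\begin{proof}
A solution with driving term $E$ is even and holomorphic. Taking residues gives the formula for $\Phi$, with $\rho_\nu=\alpha_\nu G(\nu)/V(\nu)$, and
\[
G(\lambda)+\sum_\nu p'(\lambda-\nu)\rho_\nu=E(\lambda).
\]
Evaluate this on $\cR$, take absolute values and sum with the weights $\alpha$. Then \eqref{contr} and $V\ge1$ give the estimate. In particular the homogeneous equation has only the zero solution. The integral operator is compact on the continuous functions on $\cC$, so the Fredholm alternative applies.
\end{proof}

\section{Action of local operators on the dominant state}\label{sec-act}

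In this section and the next one, $n$ is finite and large.

\subsection{Vertex-IRF transformation}

For a height $\theta$ with $\Real\theta\neq0$, let $v_\pm(\lambda|\theta)=(-ie^{\lambda\mp\theta},1)^t$. These vectors satisfy Baxter's relation \cite{Bax73}: with $\lambda=\lambda_1-\lambda_2$,
\begin{multline}\label{VF}
R(\lambda)\;v_{\eps_1}(\lambda_1|\theta)\otimes v_{\eps_2}(\lambda_2|\theta+\eps_1\eta)\\
=\sum_{\eps_1',\eps_2'}W_{\eps_1\eps_2}^{\eps_1'\eps_2'}(\lambda|\theta)\;v_{\eps_1'}(\lambda_1|\theta+\eps_2'\eta)\otimes v_{\eps_2'}(\lambda_2|\theta).
\end{multline}
The non-zero weights are
\begin{equation}\label{W}
W_{\pm\pm}^{\pm\pm}=\sinh(\lambda+\eta),\quad W_{\pm\mp}^{\pm\mp}=\sinh\lambda\,\frac{\sinh(\theta\pm\eta)}{\sinh\theta},\quad W_{\pm\mp}^{\mp\pm}=\sinh\eta\,\frac{\sinh(\theta\mp\lambda)}{\sinh\theta}.
\end{equation}
As in \cite{CLSW}, the boundary matrix becomes diagonal at one particular height:
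\begin{equation}\label{Kdiag}
K(\lambda)\,v_\pm(-\lambda|\theta_0)=e^{-\lambda}\,\frac{g(\pm\lambda)}{g(0)}\,v_\pm(\lambda|\theta_0).
\end{equation}

The path vectors $\bigotimes_jv_{\eps_j}(\zeta_j|\theta+\eta\sum_{l<j}\eps_l)$ starting at $\theta$ form a basis of $\cV$. Let $\cV_{\theta',\theta}$ be the span of those which end at $\theta'=\theta+\eta\sum_j\eps_j$. We write $w_{\theta',\theta}$ for the component of a vector $w$ in $\cV=\bigoplus_{\theta'}\cV_{\theta',\theta}$. By \eqref{bstate} and \eqref{Kdiag}, $\bra K$ vanishes on $\cV_{\theta',\theta_0}$ unless $\theta'=\theta_0$.

Repeated use of \eqref{VF} defines operators $\mathsf T_{\eps'\eps}(\xi):\cV_{\theta'+\eps'\eta,\theta+\eps\eta}\to\cV_{\theta',\theta}$ such that, for $w\in\cV_{\theta'',\theta+\eps\eta}$,
\begin{equation}\label{defT}
T(\xi)\;v_\eps(\xi|\theta)\otimes w=\sum_{\eps'}v_{\eps'}(\xi|\theta''-\eps'\eta)\otimes\mathsf T_{\eps'\eps}(\xi)\,w .
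\end{equation}
We write $\mathsf A,\mathsf B,\mathsf C,\mathsf D$ for $\mathsf T_{++},\mathsf T_{+-},\mathsf T_{-+},\mathsf T_{--}$.

On the first $m$ sites of the chain we use the basis
\begin{equation}\label{basis}
\ket{\boldsymbol\eps}=\bigotimes_{j=1}^mv_{\eps_j}(\xi_j|\theta_{j-1}),\qquad \theta_j=\theta_0+\eta(\eps_1+\dots+\eps_j).
\end{equation}
We denote by $\bra{\boldsymbol\eps'}$ the elements of the dual basis, and by $\theta'_j$ the heights associated with $\boldsymbol\eps'$. Iterating \eqref{defT} gives
\begin{equation}\label{gauged}
\bra{\boldsymbol\eps'}\bra K\,T_1(\xi_1)\cdots T_m(\xi_m)\ket\Psi\ket{\boldsymbol\eps}=\bra K\,\mathsf T_{\eps_1'\eps_1}(\xi_1)\cdots\mathsf T_{\eps_m'\eps_m}(\xi_m)\,\Psi_{\theta_m',\theta_m}\rangle .
\end{equation}
Define the integer $k$ by $\theta_m'-\theta_m=2k\eta$. The condition $k=0$ is the analogue of the restriction imposed in \cite{NT22,NT23}. The substitution
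\begin{equation}\label{flip}
(\varphi_1,\varphi_2,\boldsymbol\eps,\boldsymbol\eps')\to(-\varphi_1,-\varphi_2,-\boldsymbol\eps,-\boldsymbol\eps')
\end{equation}
leaves $K$, $\ket{\boldsymbol\eps}$ and $\bra{\boldsymbol\eps'}$ unchanged, and it reverses $k$. It is therefore enough to treat $k\ge0$.

\subsection{Action on gauged Bethe states}

The relation $R_{12}T_1T_2=T_2T_1R_{12}$ becomes, for operators with values in $\cV_{\theta',\theta}$ and with $\lambda=\xi_1-\xi_2$,
\begin{equation}\label{RTT}
\sum_{\eps_1',\eps_2'}W^{\eps_1''\eps_2''}_{\eps_1'\eps_2'}(\lambda|\theta')\,\mathsf T_{\eps_1'\eps_1}(\xi_1)\mathsf T_{\eps_2'\eps_2}(\xi_2)=\sum_{\eps_1',\eps_2'}\mathsf T_{\eps_2''\eps_2'}(\xi_2)\mathsf T_{\eps_1''\eps_1'}(\xi_1)\,W^{\eps_1'\eps_2'}_{\eps_1\eps_2}(\lambda|\theta).
\end{equation}
In particular the operators $\mathsf B$ commute. Let $\Omega_\theta$ be the path vector starting at $\theta$ with all steps $+$. For a set $\cS$ of $M$ points, define
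\[
\BB_\theta(\cS)=\prod_{j=1}^M\frac1{\sinh(\theta-j\eta)}\ \prod_{\mu\in\cS}\mathsf B(\mu)\ \Omega_{\theta-M\eta}\ \in\ \cV_{\theta+2(n-M)\eta,\,\theta}.
\]
Let $f(\lambda,\mu)=\sinh(\lambda-\mu+\eta)/\sinh(\lambda-\mu)$. For a function $\phi$, we introduce two commuting operations on the symbols $\BB(\cS)$, each of which removes one root:
\begin{align*}
X[\phi]\,\BB(\cS)&=\sum_{\nu\in\cS}\phi(\nu)\,a(\nu)\prod_{\mu\ne\nu}f(\mu,\nu)\ \BB(\cS\setminus\nu),\\
Y[\phi]\,\BB(\cS)&=\sum_{\nu\in\cS}\phi(\nu)\,d(\nu)\prod_{\mu\ne\nu}f(\nu,\mu)\ \BB(\cS\setminus\nu).
\end{align*}
Finally, let
\begin{equation}\label{c}
c_+(\theta)=\frac1{\sinh\theta},\quad c_-(\theta)=\sinh(\theta-\eta),\quad c'_+=1,\quad c'_-(\theta')=\frac1{\sinh\theta'\sinh(\theta'-\eta)} .
\end{equation}
The following formula is the standard action in the dynamical algebraic Bethe ansatz \cite{TF,FV,LT}, written in our conventions.

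\begin{proposition}\label{prop-act}
We have
\begin{equation}\label{act}
\mathsf T_{\eps'\eps}(\xi)\,\BB_{\theta+\eps\eta}(\cS)=c_\eps(\theta)\,c'_{\eps'}(\theta')\ X^{\frac{1+\eps}2}\,Y^{\frac{1-\eps'}2}\ \BB_\theta(\cS\cup\{\xi\}),
\end{equation}
where $\cV_{\theta',\theta}$ is the target space and
\[
X=X\Big[\frac{\sinh\eta\,\sinh(\theta+\nu-\xi)}{\sinh(\xi-\nu+\eta)}\Big],\qquad Y=Y\Big[\frac{\sinh\eta\,\sinh(\theta'+\nu-\xi)}{\sinh(\nu-\xi+\eta)}\Big].
\]
\end{proposition}

\begin{proof}
For $\mathsf B$ this is the definition, and for $\cS=\emptyset$ it is read off from \eqref{W}. The relations \eqref{RTT} with $(\eps_1\eps_2;\eps_1''\eps_2'')=(-+;++)$, $(--;-+)$ and $(+-;-+)$ move $\mathsf A$, $\mathsf D$ and $\mathsf C$ through $\mathsf B$. They determine the action by induction on $M$. So it suffices to check that the right-hand sides of \eqref{act} satisfy these three relations.

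In the product of two right-hand sides, consider the term in which $X$ removes $\nu$ and $Y$ removes $\nu'$. Up to a factor common to all the terms of the relation, its coefficient is $x_{\eps_1\eps_2}(\nu)\,y_{\eps_1'\eps_2'}(\nu')$. Here $x_{--}=y_{++}=1$ and
\begin{align*}
x_{+-}&=\sinh(\theta+\nu-\xi_1)\sinh(\nu-\xi_2-\eta),& y_{+-}&=\frac{\sinh(\theta'+\eta+\nu'-\xi_2)\sinh(\nu'-\xi_1)}{\sinh\theta'\sinh(\theta'+\eta)},\\
x_{-+}&=\sinh(\theta-\eta+\nu-\xi_2)\sinh(\nu-\xi_1),& y_{-+}&=\frac{\sinh(\theta'+\nu'-\xi_1)\sinh(\nu'-\xi_2+\eta)}{\sinh\theta'\sinh(\theta'-\eta)} .
\end{align*}
Let a tilde denote the exchange of $\xi_1$ and $\xi_2$. The relations follow from
\[
\sum_{\eps'} W_{\eps_1\eps_2}^{\eps_1'\eps_2'}(\lambda|\theta)\,\tilde x_{\eps_2'\eps_1'}=\sinh(\lambda+\eta)\,x_{\eps_1\eps_2},\qquad \sum_\eps W_{\eps_1\eps_2}^{-+}(\lambda|\theta')\,y_{\eps_1\eps_2}=\sinh(\lambda+\eta)\,\tilde y_{+-}.
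\]
As functions of $\nu$, respectively $\nu'$, the terms of each identity lie in a two-dimensional space. The first identity is immediate at $\nu=\xi_2$ and $\nu=\xi_1+\eta$, and the second at $\nu'=\xi_1$ and $\nu'=\xi_2-\eta$.
\end{proof}

\subsection{Decomposition of the dominant state}

When $\Real\theta\to-\infty$, the normalised path vectors tend to the spin basis, and $-ie^{\xi-\theta'}\mathsf B(\xi)$ tends to $B(\xi)$. Counting the powers of $e^\theta$, we see that $\BB_\theta(\cR)$ tends to a non-zero multiple of $\prod_\nu B(\nu)\ket0$. We normalise $\Psi$ as this limit. The next result is what gives access to the operators with $k\neq0$.

\begin{proposition}\label{prop-tail}
For all $k\ge0$,
\begin{equation}\label{tail}
\Psi_{\theta+2k\eta,\theta}=\kappa_k(\theta)\ Y[\sinh\eta]^k\ \BB_\theta(\cR),\qquad \kappa_k(\theta)=\frac{(-1)^k\,e^{k\theta+k^2\eta}}{\prod_{j=0}^{2k-1}\sinh(\theta+j\eta)} .
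\end{equation}
\end{proposition}

\begin{proof}
Both sides are continuous in $\gamma$, so we may assume that $\gamma/\pi$ is irrational. Let $\mathsf A_\infty,\mathsf B_\infty,\mathsf D_\infty$ be the limits of $\mathsf A/d,\mathsf B/d,\mathsf D/d$ when $\Real\xi\to-\infty$. In path coordinates they are rational in $e^{2\theta}$. By \eqref{W}, their values at $e^{2\theta}=0$ are
\begin{equation}\label{lead}
e^{-2n\eta},\qquad -2\sinh\eta\sum_je^{(j-2n)\eta}\,e^{\eta(\sigma^z_1+\dots+\sigma_{j-1}^z)}\sigma_j^-,\qquad e^{\eta(\sigma_1^z+\dots+\sigma^z_{2n})} .
\end{equation}

\emph{The case $k=0$.} Taking the trace of $T(\xi)$ in the basis $v_\pm(\xi|\theta)$ gives
\begin{equation}\label{eig}
\Lambda(\xi)\,\Psi_{\theta,\theta}=\mathsf A(\xi)\,\Psi_{\theta+\eta,\theta+\eta}+\mathsf D(\xi)\,\Psi_{\theta-\eta,\theta-\eta}.
\end{equation}
By \eqref{act} and the Bethe equations, $\BB_\theta(\cR)$ satisfies the same equation. The path coordinates of both vectors are $e^{n\theta}$ times power series in $e^{2\theta}$. For $\Psi_{\theta,\theta}$ this holds because $\Psi\in\cV_0$. The constant terms agree, by the normalisation of $\Psi$.

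Suppose that the difference of the two vectors has a leading term of order $e^{(n+2j)\theta}$, with $j\ge1$. Let $\Real\xi\to-\infty$ in \eqref{eig}. Since $\Lambda/d\to2e^{-n\eta}$, formula \eqref{lead} gives $\cosh2j\eta=1$. This contradicts the irrationality of $\gamma/\pi$.

\emph{The case $k>0$.} The second component of \eqref{defT} for $\eps=-$ reads
\[
[D(\xi)-ie^{\xi+\theta}C(\xi)]\,w=[\mathsf B(\xi)+\mathsf D(\xi)]\,w .
\]
Apply it to $\Psi\in\cV_0$, divide by $d(\xi)$ and let $\Real\xi\to-\infty$. With $\theta'=\theta+2k\eta$, we obtain
\begin{equation}\label{rec}
e^{-n\eta}\,\Psi_{\theta',\theta}=\mathsf B_\infty\Psi_{\theta'+\eta,\theta-\eta}+\mathsf D_\infty\Psi_{\theta'-\eta,\theta-\eta}.
\end{equation}
On the other hand, for $|\cS|=n-k$, \eqref{act} gives
\[
\mathsf D_\infty\BB_{\theta-\eta}(\cS)=e^{(k-n)\eta}\,\frac{\sinh(\theta-\eta)}{\sinh(\theta'-\eta)}\,\BB_\theta(\cS)+\frac{e^{\theta'}\,\mathsf B_\infty Y[\sinh\eta]\,\BB_{\theta-\eta}(\cS)}{\sinh\theta'\sinh(\theta'-\eta)} .
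\]
The coefficients $\kappa_k$ satisfy
\[
\kappa_k(\theta)=e^{k\eta}\,\frac{\sinh(\theta-\eta)}{\sinh(\theta'-\eta)}\,\kappa_k(\theta-\eta),\qquad \kappa_{k+1}(\theta-\eta)=-\frac{e^{\theta'}\,\kappa_k(\theta-\eta)}{\sinh\theta'\sinh(\theta'-\eta)} .
\]
Hence the right-hand sides of \eqref{tail} also satisfy \eqref{rec}.

Up to a diagonal change of basis, the second operator in \eqref{lead} is the lowering generator of $U_q(\mathfrak{sl}_2)$ with $q=e^\eta$. As $q$ is not a root of unity, it is injective on vectors of positive weight. So $\mathsf B_\infty$ is injective on $\cV_{\theta'+\eta,\theta-\eta}$ for generic $\theta$. Thus \eqref{rec} determines the component $k+1$ from the component $k$, and the result follows by induction.
\end{proof}

\section{Matrix elements at finite Trotter number}\label{sec-finite}

\subsection{Overlaps with the boundary state}

Let $x(\lambda)=\sinh^2\lambda$. For $1\le j\le n$, the function
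\[
f_j(\lambda)=\frac{a(\lambda)\,x(\lambda-\frac\eta2)^{j-1}-d(\lambda)\,x(\lambda+\frac\eta2)^{j-1}}{\sinh2\lambda}
\]
is a polynomial in $x(\lambda)$ of degree at most $2n-2$. For $\cS=\{\nu_1,\dots,\nu_n\}$, define
\[
\mathcal Z(\cS)=\frac{\det[f_j(\nu_l)]}{\prod_{j<l}(x(\nu_l)-x(\nu_j))} .
\]
This is Tsuchiya's determinant \cite{Tsu}. The next lemma is a form of the result of Filali and Kitanine \cite{FK}. We include a short proof in our conventions.

\begin{lemma}\label{lem-FK}
We have $\bra K\BB_{\theta_0}(\cS)\rangle=c\,\prod_{\nu\in\cS}g(\nu)\ \mathcal Z(\cS)$, with $c$ independent of $\cS$. In particular $\mathcal Z(\cR)\neq0$.
\end{lemma}

\begin{proof}
First replace $u$ by a generic value $u_j$ in the $j$-th pair of sites. By \eqref{KT} and \eqref{Kdiag}, $\bra K\mathsf B(\nu)/g(\nu)$ is even in $\nu$. Therefore $\bra K\BB_{\theta_0}(\cS)\rangle/\prod g(\nu)$ is a symmetric polynomial in the variables $x(\nu_l)$, of degree less than $n$ in each.

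This polynomial vanishes when $\cS$ contains $u_j$ and $u_j+\eta$. Indeed, for any $\zeta$ the tensor $v_-(\zeta-\eta|\theta)\otimes v_-(\zeta|\theta-\eta)$ is symmetric. The product $R_{1l}(\zeta-\eta-\zeta_l)R_{2l}(\zeta-\zeta_l)$ preserves symmetric tensors, and it annihilates them if $\zeta_l=\zeta$. The polynomial $\mathcal Z$ has the same degree bound. It vanishes at the same points, because two columns of the determinant become proportional.

These properties fix a polynomial up to a factor. It is determined by its values on the $n$-element subsets of the $2n$ points $x(u_j)$, $x(u_j+\eta)$. A value can be non-zero only if the subset contains one point of each pair. If $n-1$ such points are fixed, the polynomial has $n-1$ known zeros in the last variable, so the ratio of the two remaining values is known.

Now let all $u_j\to u$. The $f_j$ remain linearly independent, since a linear relation would give a polynomial of degree less than $n$ with a zero of order $n$ at $x(u+\eta/2)$. Thus $\mathcal Z$ does not vanish identically, and the proportionality persists. Finally $\bra K\BB_{\theta_0}(\cR)\rangle=\bra K\Psi\rangle\ne0$, by Proposition~\ref{prop-tail}.
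\end{proof}

Since $\cR=-\cR$, the determinant $\mathcal Z(\cR)$ is confluent, as in \cite{BDWC}. We need its variation when some roots are replaced by other points.

\begin{lemma}\label{lem-Gamma}
There is a function $\Gamma(\lambda,\xi)$, equal to $\sinh2\xi/(x(\lambda)-x(\xi))$ plus a polynomial in $x(\lambda)$, with the following properties for generic $\xi,\xi_1,\dots,\xi_m$ inside $\cC$.
\begin{enumerate}
\item[(i)] Let $\lambda_1,\dots,\lambda_m$ be distinct elements of $\cR\cup\{\xi_1,\dots,\xi_m\}$, and let $\cS$ be the set of the remaining elements. Then
\begin{equation}\label{Fay}
\frac{\mathcal Z(\cS)}{\mathcal Z(\cR)}=\frac{\det[\Gamma(\lambda_a,\xi_j)]}{\det[\sinh2\xi_j/(x(\lambda_a)-x(\xi_j))]},
\end{equation}
where the right-hand side is understood as a limit.
\item[(ii)] The function
\[
\cG^0(\lambda,\xi)=\frac{a(\lambda)\,Q(\lambda-\eta)}{Q(\lambda)\,\Lambda(\xi)}\,\Gamma(\lambda,\xi)
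\]
differs from $\cG(\lambda,\xi)$ by $Q(\lambda)$ times a function of $\lambda$ holomorphic in the strip $|\Imag\lambda|<\delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mathcal P$ be the span of the $f_j$, and let $q(x)=\prod_{\nu\in\cR}(x-x(\nu))$. The condition $\mathcal Z(\cR)\ne0$ means that $\mathcal P\to\mathbb C[x]/(q)$ is bijective. So there is a unique $\Gamma$, with polynomial part of degree less than $n$, such that
\begin{equation}\label{orth}
\oint\frac{f\,\Gamma}{q}\,dx=0\qquad\text{for all }f\in\mathcal P .
\end{equation}
The contour surrounds $x(\xi)$ and the zeros of $q$.

To prove (i), perturb $\cR$ so that the $x(\nu)$ become distinct. Let $\ell_\nu\in\mathcal P$ take the value $q'(x(\nu))$ at $\nu$ and vanish at the other roots. Then \eqref{orth} gives $\Gamma(\nu,\xi)=-\sinh2\xi\,\ell_\nu(\xi)/q(x(\xi))$. Cramer's rule expresses $\mathcal Z(\cS)/\mathcal Z(\cR)$ as a minor of $\Gamma$ times a factor independent of $\mathcal P$. This factor is found by taking for $\mathcal P$ the polynomials of degree less than $n$, in which case $\mathcal Z=1$ and the polynomial part of $\Gamma$ is zero. This gives \eqref{Fay}, and we remove the perturbation by continuity.

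We now prove (ii). We have $q=Q(\lambda)^2$. By parity, \eqref{orth} says that $\oint_\cC\cG^0\phi\,d\lambda=0$ for the $n$ functions $\phi=x(\lambda-\eta/2)^{j-1}/(Q(\lambda)Q(\lambda-\eta))$. These span the same space as the functions
\[
\coth(\lambda-\nu)+\coth(\eta-\lambda-\nu),\qquad\nu\in\cR .
\]
Inside $\cC$, the function $\cG^0$ has simple poles at $\cR$ and at $\pm\xi$. Let $\Phi^0(\lambda)=\sum_y r_y\coth(\lambda-y)$ be the sum of its principal parts. By $i\pi$-periodicity, $\oint_\cC\Phi^0(\lambda)\coth(\lambda-\nu)\,d\lambda=0$. The conditions therefore become
\[
(\cG^0-\Phi^0)(\nu)+\Phi^0(\eta-\nu)=0,\qquad\nu\in\cR .
\]
This is (ii) with $\Phi^0$ in place of $\Phi$.

It remains to show that $\Phi^0=\Phi$. Set
\[
G^0(\lambda)=\Phi^0(\lambda)+\Phi^0(-\lambda)-\Phi^0(\eta+\lambda)-\Phi^0(\eta-\lambda).
\]
By what we have just proved, $G^0$ differs by $Q$ times a holomorphic function from
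\[
\cG^0(\lambda)+\cG^0(-\lambda)=\frac{\Lambda(\lambda)}{\Lambda(\xi)}\,\Gamma(\lambda,\xi)=(1+\fa(\lambda))\,\cG^0(\lambda).
\]
So the only poles of $G^0$ inside $\cC$ are $\pm\xi$, with residues $\pm1$. Hence $\Phi^0(\lambda)+\Phi^0(-\lambda)=\coth(\lambda-\xi)-\coth(\lambda+\xi)$, which gives \eqref{G}. Moreover $G^0/(1+\fa)-\cG^0$ is holomorphic, which gives \eqref{Phi}. We conclude by the uniqueness in Lemma~\ref{lem-lin}.
\end{proof}

\subsection{The multiple integral}

Fix $\boldsymbol\eps,\boldsymbol\eps'\in\{\pm\}^m$ with $k\ge0$. Let $i_1<\dots<i_s$ be the sites where $\eps_j=+$, and let $i_{s+k+1}>\dots>i_m$ be the sites where $\eps'_j=-$. Put $\sigma_a=+$ for $a\le s$ and $\sigma_a=-$ for $a>s$. Writing $j=i_a$, define
\begin{equation}\label{w}
w_a(\lambda)=\begin{cases}
\displaystyle\sinh(\theta_{j-1}+\lambda-\xi_j)\prod_{l<j}\sinh(\lambda-\xi_l)\prod_{l>j}\sinh(\lambda-\xi_l-\eta),&a\le s,\\
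\displaystyle\prod_{l=1}^m\sinh(\lambda-\xi_l),&s<a\le s+k,\\
\displaystyle\sinh(\theta'_{j-1}+\lambda-\xi_j)\prod_{l<j}\sinh(\lambda-\xi_l)\prod_{l>j}\sinh(\lambda-\xi_l+\eta),&a>s+k .
\end{cases}
\end{equation}
With $c,c'$ given by \eqref{c} and $\kappa_k$ by \eqref{tail}, let
\begin{equation}\label{H}
\mathcal H(\boldsymbol\lambda|\boldsymbol\xi)=\kappa_k(\theta_m)\prod_{j=1}^mc_{\eps_j}(\theta_{j-1})\,c'_{\eps'_j}(\theta'_{j-1})\ \frac{\displaystyle\prod_{a=1}^m\Big[\frac{g(\xi_a)}{g(\lambda_a)}\,w_a(\lambda_a)\prod_{j=1}^m\sinh(\lambda_a+\xi_j)\Big]}{\displaystyle\prod_{a<b}\sinh(\lambda_a-\lambda_b-\eta)\sinh(\lambda_a+\lambda_b)} .
\end{equation}
Let $\cC_1,\dots,\cC_m$ be positively oriented rectangles, symmetric about $0$, such that $\cC_1$ surrounds $\cC$ and $\cC_{a+1}$ surrounds $\cC_a$. We take them in the strip $|\Imag\lambda|<\delta$, and thin enough to leave outside all the zeros of $g(\pm\lambda)$.

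\begin{theorem}\label{th-finite}
For $k\ge0$ and $\xi_1,\dots,\xi_m$ inside $\cC$,
\begin{multline}\label{finite}
\bra{\boldsymbol\eps'}D^{(n)}(\boldsymbol\xi)\ket{\boldsymbol\eps}\\
=\oint_{\cC_1}\frac{d\lambda_1}{2\pi i}\cdots\oint_{\cC_m}\frac{d\lambda_m}{2\pi i}\ \frac{\mathcal H(\boldsymbol\lambda|\boldsymbol\xi)\ \det_{a,j}[\cG(\sigma_a\lambda_a,\xi_j)]}{\prod_{i<j}\sinh(\xi_j-\xi_i)\prod_{i\le j}\sinh(\xi_i+\xi_j)} .
\end{multline}
\end{theorem}

\begin{proof}
Since $\cG$ is odd in $\xi$, both sides are holomorphic in $\boldsymbol\xi$. We may thus take $\boldsymbol\xi$ generic. Insert \eqref{tail} into \eqref{gauged}, and apply \eqref{act} at the sites $m,m-1,\dots,1$. This produces $s$ operations $X$ and $m-s$ operations $Y$, of which $k$ come from \eqref{tail}. Call $\lambda_1,\dots,\lambda_s$ the points removed by $X$, in increasing order of the sites. Call $\lambda_{s+1},\dots,\lambda_m$ the points removed by $Y$, in the order of their removal.

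Each sum over a removed point is a sum of residues. An operation $X$ at site $j$ contributes
\[
\frac{a(\lambda)Q(\lambda-\eta)}{Q(\lambda)}\ \frac{\sinh(\theta_{j-1}+\lambda-\xi_j)}{\sinh(\lambda-\xi_j)}\prod_{l>j}\frac{\sinh(\lambda-\xi_l-\eta)}{\sinh(\lambda-\xi_l)} .
\]
An operation $Y$ at site $j$ contributes the same expression with $a,\theta,\eta$ replaced by $d,\theta',-\eta$. Each factor $Y[\sinh\eta]$ of \eqref{tail} contributes $d(\lambda)Q(\lambda+\eta)/Q(\lambda)$. The absence of the points already removed is accounted for by the factor $\prod_{a<b}f(\lambda_b,\lambda_a)^{-1}$.

By Lemma~\ref{lem-FK}, the remaining ratio of overlaps is $\prod_ag(\xi_a)/g(\lambda_a)$ times \eqref{Fay}. Evaluating the Cauchy determinant in \eqref{Fay}, we obtain \eqref{finite} with $\cG^0$ in place of $\cG$. At this stage the integrand has no pole at $\lambda_a=-\lambda_b$, because $\Gamma$ is even.

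We now replace $\cG^0$ by $\cG$ one row at a time, from $a=m$ down to $a=1$. By Lemma~\ref{lem-Gamma}, the change in row $a$ is $Q(\lambda_a)$ times a holomorphic function. To see that it does not contribute, fix $\lambda_b$ for $b\ge a$, and expand the determinant along the first $a-1$ rows. These rows still contain $\Gamma$, so their minors cancel the poles at $\lambda_b=-\lambda_{b'}$ for $b,b'<a$. The first $a-1$ integrals are therefore sums of simple residues, at distinct points of $\cR\cup\{\xi_j\}$.

As a function of $\lambda_a$, each resulting term has at most simple poles inside $\cC_a$, at the opposites of these points. They are cancelled by the factor $Q(\lambda_a)\prod_j\sinh(\lambda_a+\xi_j)$. The poles $\lambda_a=-\lambda_b$ with $b>a$ lie outside $\cC_a$. So the integral over $\lambda_a$ vanishes.
\end{proof}

\section{Correlation functions in the half-infinite chain}\label{sec-inf}

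From now on $n=\infty$, and the basis \eqref{basis} is taken at $\xi_1=\dots=\xi_m=0$. The $4^m$ operators $\ket{\boldsymbol\eps}\bra{\boldsymbol\eps'}$ form a basis of all operators on the first $m$ sites.

\subsection{Positive temperature}

Define the functions $\cG_j$ by the expansion
\[
\cG(\lambda,\xi)=\sinh2\xi\,\sum_{j\ge1}\cG_j(\lambda)\sinh^{2j-2}\xi .
\]

\begin{theorem}\label{th-T}
Let $-1<\Delta<1$ and $\beta>0$, and let the boundary field be given by \eqref{field}, with $h^z\ne0$. Let $\fa$ be the function \eqref{z} built on the unique solution of \eqref{BE} for $n=\infty$. Let $\cG$ be given by \eqref{G}--\eqref{cG}, and $\mathcal H$ by \eqref{H}. Then, for all $m$ and all $\boldsymbol\eps,\boldsymbol\eps'$ with $k\ge0$,
\begin{equation}\label{main}
\omega_\beta\big(\ket{\boldsymbol\eps}\bra{\boldsymbol\eps'}\big)=\oint_{\cC_1}\frac{d\lambda_1}{2\pi i}\cdots\oint_{\cC_m}\frac{d\lambda_m}{2\pi i}\ \mathcal H(\boldsymbol\lambda|\mathbf 0)\ \det_{1\le a,j\le m}\big[\cG_j(\sigma_a\lambda_a)\big].
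\end{equation}
For $k<0$ the same formula holds after the substitution \eqref{flip}.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop-roots}, the contours can be chosen independently of $n$ for $n$ large, and $1/(1+\fa)$ converges uniformly on $\cC$ as $n\to\infty$. The integral operators in \eqref{G}--\eqref{Phi} thus converge in norm. The limiting equation is uniquely solvable by Lemma~\ref{lem-lin}. Hence $\cG$ converges, uniformly for $\xi$ near $0$.

The right-hand side of \eqref{finite} is holomorphic in $\boldsymbol\xi$. It therefore converges uniformly near $\boldsymbol\xi=\mathbf0$, where its limit is the right-hand side of \eqref{main}. We conclude by \eqref{Dlim}.
\end{proof}

\begin{rem}
The function $\cG$ does not depend on the boundary field. The field appears only in the elementary factor $\mathcal H$ and in the basis.
\end{rem}

\begin{rem}
The formula can be checked in simple cases. The leading coefficient of $G$ at $\xi=0$ is $(\log\fa)'/(2\beta\sinh\eta)$. For $m=1$, taking residues in \eqref{main} then gives
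\[
\omega_\beta(\vec\sigma_1)=-\beta^{-1}\,\nabla_{\vec h}\log\big[\mathsf Q(\varphi_1)\,\mathsf Q(\varphi_2)\big],
\]
to be compared with the boundary free energy of \cite{PR}. The elements with $k=\pm1$ are needed here. For $m=2$ and a free end, the expansion of \eqref{main} in the isotropic limit gives $\omega_\beta(\sigma_1^z\sigma_2^z)=-\beta-\beta^2+\beta^3+O(\beta^4)$, which agrees with the direct high-temperature expansion. The second term of \eqref{cG} first contributes at order $\beta^3$.
\end{rem}

\subsection{The zero-temperature limit}

Let $\delta_a$ be the half-height of $\cC_a$, and let
\[
\psi_j(\lambda)=\frac{\cosh(\pi\lambda/\gamma)}{\sinh^{2j}(\pi\lambda/\gamma)} .
\]

\begin{theorem}\label{th-0}
The state $\omega_\beta$ converges as $\beta\to\infty$ to a ground state $\omega_\infty$. In the notation of Theorem~\ref{th-T}, for $k\ge0$,
\begin{equation}\label{zero}
\omega_\infty\big(\ket{\boldsymbol\eps}\bra{\boldsymbol\eps'}\big)=(-1)^s\Big(\frac\pi\gamma\Big)^{m(m+1)}\prod_{a=1}^m\int_{\mathbb R+i\sigma_a\delta_a}\!\frac{d\lambda_a}{2\pi i}\ \ \mathcal H(\boldsymbol\lambda|\mathbf 0)\ \det_{1\le a,j\le m}\big[\psi_j(\lambda_a)\big].
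\end{equation}
The case $k<0$ follows from \eqref{flip}.
\end{theorem}

\begin{proof}
Expand $G$, $\Phi$, $\cG$ and the driving term of \eqref{G} in the functions $\frac{2\pi}\gamma\sinh^{2j-1}(\pi\xi/\gamma)$. Call the coefficients $\hat G_j,\hat\Phi_j,\hat\cG_j$ and $\hat E_j$. A triangular change of columns gives $\det[\cG_j]=(\pi/\gamma)^{m(m+1)}\det[\hat\cG_j]$. The $\psi_j$ are the coefficients, in the same expansion, of
\[
\frac\pi\gamma\Big[\frac1{\sinh\frac\pi\gamma(\lambda-\xi)}-\frac1{\sinh\frac\pi\gamma(\lambda+\xi)}\Big].
\]
So $\psi_j$ and $\hat E_j$ have the same principal part at $0$.

\emph{Step 1: the limiting solution.} Let
\[
I_j(\lambda)=-\int_{\mathbb R+\eta/2}\frac{d\omega}{2\pi i}\,\coth(\lambda-\omega)\,\psi_j(\omega).
\]
We have $\psi_j(\eta-\omega)=-\psi_j(\omega)$ and $\psi_j(-\omega)=\psi_j(\omega)$. Together with the residue theorem, this gives, for $\lambda$ near the real axis,
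\begin{equation}\label{I}
I_j(\eta-\lambda)=I_j(\lambda),\qquad I_j(\lambda)+I_j(-\lambda)=\hat E_j(\lambda)-\psi_j(\lambda).
\end{equation}

\emph{Step 2: error estimates.} By Proposition~\ref{prop-roots}(iii), there is $\ell=\frac\gamma\pi\log\beta+O(1)$ such that $\mu_1\le\ell-1$. Take $\cC$ with vertices $\pm\ell\pm i\delta_0$, and $\cC_a$ with vertices $\pm(\ell+a)\pm i\delta_a$. The heights do not depend on $\beta$. By (i) and (iii) of the same proposition, $1/(1+\fa)$ is bounded on $\cC$, and
\[
\Big|\frac1{1+\fa(x+i\delta_0)}-1\Big|+\Big|\frac1{1+\fa(x-i\delta_0)}\Big|\le C\exp\big(-c\,\beta\,e^{-\pi|x|/\gamma}\big)
\]
for some $c>0$. Away from $0$ we have $|\psi_j(\lambda)|\le Ce^{-(2j-1)\pi|\Real\lambda|/\gamma}$.

Let $\Phi^*$ be the integral \eqref{Phi} with $\psi_j$ in place of $G$. At a fixed distance from $\cC$, these bounds show that $\Phi^*$ equals, up to $O(\beta^{1-2j})$, the integral of $\coth(\lambda-\omega)\psi_j(\omega)/2\pi i$ along the upper side of $\cC$ alone. Move this side to $\mathbb R+\eta/2$ and extend it to infinity. The pieces added are at $|\Real\omega|\ge\ell$, where $\psi_j$ has an integral $O(\beta^{1-2j})$. If $\lambda$ lies on a horizontal side of some $\cC_a$, we extend first and move afterwards, so that the pieces stay away from $\lambda$. We obtain
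\[
\Phi^*(\lambda)=I_j(\lambda)+\chi(\lambda)\,\psi_j(\lambda)+O(\beta^{1-2j}),
\]
both on the contours $\cC_a$ and for $|\Imag(\lambda-\eta)|\le\delta$. Here $\chi=1$ on the upper sides of the $\cC_a$, and $\chi=0$ elsewhere.

By \eqref{I}, the holomorphic function $\hat G_j-\psi_j$ then solves \eqref{G} with a driving term $O(\beta^{1-2j})$. Since $\sum_\nu\alpha_\nu=O(\log\beta)$, Lemma~\ref{lem-lin} gives $\hat\Phi_j=\Phi^*+O(\beta^{1-2j}\log\beta)$. Using \eqref{I} again, we find on all the contours $\cC_a$
\begin{equation}\label{asym}
\hat\cG_j(\lambda)=\chi(\lambda)\,\psi_j(\lambda)+O(\beta^{1-2j}\log\beta).
\end{equation}

\emph{Step 3: dominated convergence.} Since $\gamma<\pi$, \eqref{asym} implies $|\hat\cG_j(\lambda)|\le Ce^{-(2j-1)|\Real\lambda|}$ on the contours, uniformly in large $\beta$. Let $x_1\ge\dots\ge x_m$ be the numbers $|\Real\lambda_a|$ arranged in decreasing order. By the rearrangement inequality, the determinant is bounded by $C\prod_ae^{-(2a-1)x_a}$. On the nested contours, \eqref{H} gives $|\mathcal H|\le C\prod_ae^{2(a-1)x_a}$. The integrand is therefore bounded by $C\prod_ae^{-x_a}$, and we may pass to the limit.

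By \eqref{asym}, only the upper side of $\cC_a$ survives for $a\le s$, and only the lower side for $a>s$. The orientation of the upper sides gives the factor $(-1)^s$. Finally, dividing \eqref{EEB} by $\beta$ shows that $\omega_\infty(X^*[H,X])\ge0$ for all local $X$, so $\omega_\infty$ is a ground state.
\end{proof}

\begin{rem}\label{rem-lim}
Both theorems extend to the fields with $h^xh^z=0$, because $\omega_\beta$ is continuous in $\vec h$.

For $h^z=0$ and $h^x>0$, the formulas hold as written unless $\sinh(\theta_0+j\eta)=0$ for some $|j|\le m$. At such a point, the matrix $D$ reconstructed from \eqref{main} is meromorphic in $\varphi_2$, and bounded for physical values of $\varphi_2$. It is therefore holomorphic. The proof of Theorem~\ref{th-0} is uniform on a small circle around the point, so the convergence holds at the point too.

For $h^x=0$, let $\Real\varphi_2\to-\infty$ and normalise the basis, which tends to the spin basis. The elements with $k\neq0$ vanish by symmetry. For $k=0$, $\mathcal H$ has a limit which obeys the bound of Step 3.
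\end{rem}

\begin{rem}
For $k=0$, formula \eqref{zero} has the same structure as the integrals of \cite{KKMNST,NT22,NT23}, whose contours lie at distance $\gamma/2$ from the real axis in our variables. No case distinction on boundary roots is needed here. Residues at the zeros of $g$ appear only if the contours are moved across them.
\end{rem}

\section{Conclusion and outlook}

We have expressed every local correlation function of the critical half-infinite XXZ chain as a multiple integral, for an arbitrary boundary field, at every positive temperature and in the zero-temperature limit. The operators which change the number of gauged $B$-operators require no additional integration. They only change the elementary factor \eqref{w} attached to $k$ of the variables.

Several questions remain open. At zero temperature we have computed the limit of the thermal states. We have not proved that the ground states of the finite chains converge to the same state. The algebraic arguments of sections~\ref{sec-act} and~\ref{sec-finite} do not use $|\Delta|<1$ in an essential way, but the estimates of section~\ref{sec-dom} have been established only in that regime. Finally, it would be interesting to extract from \eqref{main} and \eqref{zero} the behaviour of the magnetisation profile far from the boundary.

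\begin{thebibliography}{99}\small
\bibitem{Ara} H.~Araki, \emph{On uniqueness of KMS states of one-dimensional quantum lattice systems}, Commun. Math. Phys. 44 (1975) 1.
\bibitem{BBR} T.~Bargheer, T.~Batmunkh and P.~Ryan, \emph{Boundary one-point functions in the open XXZ spin chain with generic integrable boundaries}, arXiv:2610.27062.
\bibitem{BK} P.~Baseilhac and T.~Kojima, \emph{Correlation functions of the half-infinite XXZ spin chain with a triangular boundary}, arXiv:1309.7785.
\bibitem{Bax73} R.~J. Baxter, \emph{Eight-vertex model in lattice statistics and one-dimensional anisotropic Heisenberg chain II}, Ann. Phys. 76 (1973) 25.
\bibitem{BR} O.~Bratteli and D.~W. Robinson, \emph{Operator algebras and quantum statistical mechanics 2}, 2nd edition, Springer (1997).
\bibitem{BDWC} M.~Brockmann, J.~De~Nardis, B.~Wouters and J.-S. Caux, \emph{A Gaudin-like determinant for overlaps of N\'eel and XXZ Bethe states}, J. Phys. A 47 (2014) 145003.
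\bibitem{CLSW} J.~Cao, H.-Q. Lin, K.-J. Shi and Y.~Wang, \emph{Exact solution of XXZ spin chain with unparallel boundary fields}, Nucl. Phys. B 663 (2003) 487.
\bibitem{FGK} S.~Faulmann, F.~G\"ohmann and K.~K. Kozlowski, \emph{Low-temperature spectrum of the quantum transfer matrix of the XXZ chain in the massless regime}, arXiv:2305.06679.
\bibitem{FV} G.~Felder and A.~Varchenko, \emph{Algebraic Bethe ansatz for the elliptic quantum group $E_{\tau,\eta}(sl_2)$}, Nucl. Phys. B 480 (1996) 485.
\bibitem{FK} G.~Filali and N.~Kitanine, \emph{Partition function of the trigonometric SOS model with reflecting end}, arXiv:1004.1015.
\bibitem{GBF} F.~G\"ohmann, M.~Bortz and H.~Frahm, \emph{Surface free energy for systems with integrable boundary conditions}, J. Phys. A 38 (2005) 10879.
\bibitem{GGKS} F.~G\"ohmann, S.~Goomanee, K.~K. Kozlowski and J.~Suzuki, \emph{Thermodynamics of the spin-1/2 Heisenberg--Ising chain at high temperatures: a rigorous approach}, arXiv:1811.12020.
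\bibitem{GHS} F.~G\"ohmann, N.~P. Hasenclever and A.~Seel, \emph{Finite temperature density matrix and two-point correlations in the antiferromagnetic XXZ chain}, arXiv:cond-mat/0509765.
\bibitem{GKS} F.~G\"ohmann, A.~Kl\"umper and A.~Seel, J. Phys. A 37 (2004) 7625, and \emph{Integral representation of the density matrix of the XXZ chain at finite temperatures}, arXiv:cond-mat/0412062.
\bibitem{JKKKM} M.~Jimbo, R.~Kedem, T.~Kojima, H.~Konno and T.~Miwa, \emph{XXZ chain with a boundary}, Nucl. Phys. B 441 (1995) 437.
\bibitem{KKMNST} N.~Kitanine, K.~K. Kozlowski, J.~M. Maillet, G.~Niccoli, N.~A. Slavnov and V.~Terras, \emph{Correlation functions of the open XXZ chain I}, arXiv:0707.1995.
\bibitem{Klu93} A.~Kl\"umper, \emph{Thermodynamics of the anisotropic spin-1/2 Heisenberg chain and related quantum chains}, Z. Phys. B 91 (1993) 507.
\bibitem{Kor} V.~E. Korepin, \emph{Calculation of norms of Bethe wave functions}, Commun. Math. Phys. 86 (1982) 391.
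\bibitem{KP} K.~K. Kozlowski and B.~Pozsgay, \emph{Surface free energy of the open XXZ spin-1/2 chain}, J. Stat. Mech. (2012) P05021.
\bibitem{KT} K.~K. Kozlowski and V.~Terras, \emph{Multi-point correlation functions in the boundary XXZ chain at finite temperature}, arXiv:2212.08824.
\bibitem{LP} M.~Lashkevich and Y.~Pugai, \emph{Free field construction for correlation functions of the eight-vertex model}, Nucl. Phys. B 516 (1998) 623.
\bibitem{LT} D.~Levy-Bencheton and V.~Terras, \emph{Multi-point local height probabilities of the CSOS model within the algebraic Bethe ansatz framework}, J. Stat. Mech. (2014) P04014.
\bibitem{Nep04} R.~I. Nepomechie, \emph{Bethe ansatz solution of the open XXZ chain with nondiagonal boundary terms}, J. Phys. A 37 (2004) 433.
\bibitem{NR} R.~I. Nepomechie and F.~Ravanini, \emph{Completeness of the Bethe ansatz solution of the open XXZ chain with nondiagonal boundary terms}, J. Phys. A 36 (2003) 11391.
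\bibitem{NT22} G.~Niccoli and V.~Terras, \emph{Correlation functions for open XXZ spin 1/2 quantum chains with unparallel boundary magnetic fields}, arXiv:2202.12870.
\bibitem{NT23} G.~Niccoli and V.~Terras, \emph{On correlation functions for the open XXZ chain with non-longitudinal boundary fields: the case with a constraint}, arXiv:2208.10097.
\bibitem{NT26} G.~Niccoli and V.~Terras, \emph{On the gauge invariant boundary condition in open XXZ chains: SoV bases, elementary blocks and overlaps}, arXiv:2608.22365.
\bibitem{PR} B.~Pozsgay and O.~R\'akos, \emph{Exact boundary free energy of the open XXZ chain with arbitrary boundary conditions}, arXiv:1804.09992.
\bibitem{PS} G.~P. Pronko and Yu.~G. Stroganov, \emph{Bethe equations on the wrong side of the equator}, J. Phys. A 32 (1999) 2333.
\bibitem{Skl88} E.~K. Sklyanin, \emph{Boundary conditions for integrable quantum systems}, J. Phys. A 21 (1988) 2375.
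\bibitem{TF} L.~A. Takhtajan and L.~D. Faddeev, \emph{The quantum method of the inverse problem and the Heisenberg XYZ model}, Russian Math. Surveys 34:5 (1979) 11.
\bibitem{Tsu} O.~Tsuchiya, \emph{Determinant formula for the six-vertex model with reflecting end}, J. Math. Phys. 39 (1998) 5946.
\end{thebibliography}

\end{document}
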